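\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\title[The ruled residue theorem for elliptic curves]{A short proof of the ruled residue theorem for function fields of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\sq}[1]{{#1}^{\times 2}}
\newcommand{\ovl}{\overline}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A short proof is given for the theorem of Becher, Gupta and Mishra that a valuation of residue characteristic neither $2$ nor $3$ admits at most one residually transcendental extension with non-ruled residue field to the function field of an elliptic curve. The criterion for the existence of this extension and the description of its residue field are recovered as well. The proof rests on a degree count, which shows that such an extension restricts to a Gauss extension on the $X$-line.

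\medskip
\noindent
{\sc Classification (MSC 2020):} 12F20, 12J10, 12J20, 14H05, 14H52

\medskip
\noindent
{\sc Keywords:} valuation, ruled residue theorem, Gauss extension, key polynomial, elliptic curve, good reduction
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a field and $F/E$ a function field in one variable. One says that $F/E$ is \emph{ruled} if $F$ is a rational function field over a finite extension of $E$, and \emph{elliptic} if $F$ is the function field of an elliptic curve over $E$.

Fix a valuation $v$ on $E$, of any rank, with valuation ring $\mc O_v$, value group $vE$ and residue field $Ev$. An extension $w$ of $v$ to $F$ is \emph{residually transcendental} if $Fw/Ev$ is not algebraic. We write $\Omega_v^\ast(F)$ for the set of residually transcendental extensions $w$ such that $Fw/Ev$ is not ruled.

The Ruled Residue Theorem of J.~Ohm \cite{Ohm}, which generalises a result of M.~Nagata \cite{Nag}, states that this set is empty if $F/E$ is ruled. For $vE=\zz$ and $Ev$ perfect, its size is bounded in terms of the genus in \cite{BGr}. For arbitrary value groups, the bound $|\Omega_v^\ast(F)|\leq 1$ was obtained by K.J.~Becher and P.~Gupta \cite{BG21} for conics when $v(2)=0$, and by Becher, Gupta and S.C.~Mishra \cite{BGM} for elliptic curves when $v(6)=0$. Building on \cite{BGM}, Gupta and Mishra \cite{GM} proved the finiteness of $\Omega_v^\ast(F)$ for hyperelliptic curves in zero or large residue characteristic.

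The purpose of this note is to give a short proof of the main theorem of \cite{BGM}. Suppose that $v(6)=0$ and that $F/E$ is elliptic. Then
$$F=E(X)[\sqrt{X^3+aX+b}]\quad\text{with } a,b\in E \text{ and } \Delta=4a^3+27b^2\neq 0.$$
If such a presentation exists with $a,b\in\mc O_v$ and $\Delta\in\mg{\mc O}_v$, then $F/E$ is \emph{of good reduction} with respect to $v$. It is \emph{of potential good reduction} if, for some finite extension $E'/E$, the function field $FE'/E'$ is of good reduction with respect to an extension of $v$ to $E'$.

\begin{thm*}[Becher--Gupta--Mishra]
Assume that $v(6)=0$ and that $F/E$ is elliptic.
\begin{enumerate}[$(a)$]
\item In the case of good reduction, $\Omega_v^\ast(F)$ has exactly one element $w$, and $Fw/Ev$ is elliptic.
\item In the case of potential good reduction which is not good, $\Omega_v^\ast(F)$ is empty.
\item In the remaining case, $\Omega_v^\ast(F)$ has at most one element, and its residue field is the function field of a smooth conic over $Ev$.
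\end{enumerate}
\end{thm*}

The full statement, including the existence criterion in case $(c)$, is Theorem~\ref{main}. The proof in \cite{BGM} excludes the unwanted valuations through a series of case distinctions on the values of $X^3$, $aX$ and $b$. It uses Ohm's theorem, the theorem for conics, henselisations and auxiliary extensions of the base field. We replace all of this by one inequality. The residue field of $w$ on $E(X)$ is a rational function field $\ell(\ovl z)$. There is an integer $s\geq 1$ such that a polynomial of degree $N$ in $X$ reduces, up to a monomial, to a polynomial of degree at most $N/s$ in $\ovl z$. If $Fw/Ev$ is not ruled, the cubic must reduce to a polynomial of degree at least $2$. Hence $2s\leq 3$, so $s=1$, and this forces $w|_{E(X)}$ to be a Gauss extension with respect to a linear polynomial. That polynomial is then found by inspecting the four coefficients of a cubic. From valuation theory we quote only the Fundamental Inequality and the description of the Gauss extension.

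The description of $w|_{E(X)}$ that we use (Proposition~\ref{normal}) is not new. It belongs to S.~MacLane's theory of key polynomials \cite{Mac} and, in terms of minimal pairs, to V.~Alexandru, N.~Popescu and A.~Zaharescu \cite{APZ}. We prove it from scratch, by choosing a polynomial of least degree in the manner of E.~Nart \cite[Theorem 3.2]{Nart}. The closest precedent for our use of it is the work of A.~Dutta \cite{Dut} on the curves $Y^p=aX^p+bX+c$, which combines minimal pairs with estimates for the degrees of residue polynomials. The change of variable in Proposition~\ref{deg2} and the idea of the proof of Proposition~\ref{types} are taken from \cite{BGM}. Our contribution is the direct reduction to Gauss extensions in Theorem~\ref{key} and the proof that results from it.

\section{Gauss extensions and quadratic extensions}

Residues of elements and of polynomials are denoted by a bar. Extensions of a valuation are identified when they have the same valuation ring. We quote two results from \cite[Theorem 3.3.4 and Corollary 2.2.2]{EP}.

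\begin{thm}[Fundamental Inequality]\label{FI}
If $w_1,\dots,w_r$ are distinct extensions of a valuation $v$ on $K$ to a finite extension $L$ of $K$, then
$$\sum_{i=1}^r[w_iL:vK]\cdot[Lw_i:Kv]\leq[L:K].$$
\end{thm}

\begin{prop}\label{gauss}
A valuation $v$ on $E$ has exactly one extension $w$ to the rational function field $E(T)$ for which $T$ is a unit with residue transcendental over $Ev$. It is given by $w(\sum a_iT^i)=\min_i v(a_i)$, its value group is $vE$, and its residue field is $Ev(\ovl T)$.
\end{prop}

This is the \emph{Gauss extension with respect to $T$}. By its uniqueness, it does not change when $T$ is multiplied by an element of $\mg{\mc O}_v$ or translated by an element of $\mc O_v$.

\begin{lem}\label{quad}
Let $v$ be a valuation on $K$ with $v(2)=0$, and let $w$ be an extension of $v$ to a quadratic extension $L$ of $K$ such that $Lw\neq Kv$. Then $w$ is the only extension of $v$ to $L$, and $wL=vK$. Moreover, $Lw=Kv[\ovl y]$ for every $y\in\mg{\mc O}_w\setminus K$ with $y^2\in K$.
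\end{lem}

\begin{proof}
The first two claims follow from Theorem~\ref{FI}. Hence $\mc O_w$ is stable under the $K$-automorphism $y\mapsto -y$. If $p,q\in K$ and $p+qy\in\mc O_w$, then also $p-qy\in\mc O_w$, so $p,q\in\mc O_v$. Thus $\mc O_w=\mc O_v[y]$.
\end{proof}

Let $k$ be a field of characteristic not $2$.

\begin{lem}\label{linear}
For $r\in\zz$ and a nonzero $P\in k[T]$ with $\deg P\leq 1$, the extension $k(T)[\sqrt{T^rP}]/k$ is ruled.
\end{lem}

\begin{proof}
Up to a square, $T^rP$ equals $P$ or $T^{-1}P$. This is a polynomial $q$ of degree at most $1$ in $T$ or in $T^{-1}$, respectively. The field in question is $k[\sqrt q](T)$ if $q$ is constant, and $k(\sqrt q)$ otherwise.
\end{proof}

We also use the following standard facts for a separable polynomial $g\in k[T]$. If $\deg g=3$, then $k(T)[\sqrt g]/k$ is elliptic, so it has genus $1$ and is not ruled. If $\deg g=2$, then it is the function field of a smooth conic, so it has genus $0$, and it is ruled exactly when the conic has a $k$-rational point; see \cite[Remark 1.3.5]{GS}.

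\section{Residually transcendental extensions}

From now on, $v$ is a valuation on $E$ and $K=E(X)$.

\begin{prop}\label{normal}
Let $w$ be a residually transcendental extension of $v$ to $K$, and let $\ell$ be the relative algebraic closure of $Ev$ in $Kw$. Then $\ell/Ev$ is finite, and there exist a subgroup $M$ of $\mg K$, an element $z\in\mg{\mc O}_w$ with $\ovl z\notin\ell$ and an integer $s\geq 1$ with the following properties.
\begin{enumerate}[$(i)$]
\item Every element of $M\cap\mg{\mc O}_w$ has a residue of the form $\lambda\ovl z^{\,r}$ with $\lambda\in\mg\ell$ and $r\in\zz$.
\item Every nonzero $f\in E[X]$ is a product $\mu u$ with $\mu\in M$ and $u\in\mg{\mc O}_w$, where $\ovl u=P(\ovl z)$ for some $P\in\ell[T]$ with $s\cdot\deg P\leq\deg f$.
\item If $s=1$, then $z=(X-e)/c$ for some $e\in E$ and $c\in\mg E$.
\end{enumerate}
In particular, $wK=w(M)$ and $Kw=\ell(\ovl z)$.
\end{prop}

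\begin{proof}
Take $z_0\in\mg{\mc O}_w$ with $\ovl{z_0}\notin\ell$. Then $w$ restricts to a Gauss extension on $E(z_0)$. Theorem~\ref{FI} for $K/E(z_0)$ shows that $wK/vE$ and $Kw/Ev(\ovl{z_0})$ are finite, and hence so is $\ell/Ev$. Consider the groups
$$U=\{u\in\mg{\mc O}_w\mid\ovl u\in\ell\},\qquad A=\{h\in\mg K\mid h^k\in\mg E U\text{ for some }k\geq 1\}.$$
If $h\in A$ is a unit, then a power of $\ovl h$ lies in $\ell$, so $\ovl h\in\ell$. Thus $A\cap\mg{\mc O}_w=U$. In particular $z_0\notin A$, so $A$ does not contain all nonzero polynomials.

Let $Q\in E[X]$ be a monic polynomial outside $A$ of least degree $m$. Then $m\geq 1$. Let $G$ be the subgroup of $\mg K$ generated by the nonzero polynomials of degree less than $m$, so that $\mg E\subseteq G\subseteq A$. Let $n$ be the order of $w(Q)$ in the finite group $wK/w(G)$, and choose $c\in G$ with $w(c)=w(Q^n)$. We set
$$z=Q^n/c,\qquad M=\{hQ^i\mid h\in G,\ i\in\zz\},\qquad s=mn.$$
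As $Q\notin A$, we have $z\notin A$. Hence $\ovl z\notin\ell$, so $\ovl z$ is transcendental over $\ell$. If $s=1$, then $Q$ is linear and $G=\mg E$, which gives $(iii)$.

Suppose that $hQ^i$ is a unit, where $h\in G$ and $i\in\zz$. Then $n$ divides $i$, and $hQ^iz^{-i/n}\in G\cap\mg{\mc O}_w\subseteq U$. Therefore
\begin{equation}\label{monomial}
\ovl{hQ^i}\in\mg\ell\cdot\ovl z^{\,i/n},
\end{equation}
which gives $(i)$.

For $(ii)$, write $f=\sum_{i}f_iQ^i$ with $\deg f_i<m$ and $0\leq mi\leq\deg f$. Each $f_i$ is zero or lies in $G$. Among the terms of least value, let $\mu=f_jQ^j$ be the one of least index, and put
$$u=f/\mu=\sum_i (f_i/f_j)\,Q^{i-j}.$$
All summands lie in $\mc O_w$. By \eqref{monomial}, those that are units have residues in $\mg\ell\cdot\ovl z^{\,(i-j)/n}$, where $(i-j)/n$ is an integer between $0$ and $(\deg f)/s$. Hence $\ovl u=P(\ovl z)$ for some $P\in\ell[T]$ with $P(0)=1$ and $s\cdot\deg P\leq\deg f$. Since $\ovl z$ is transcendental over $\ell$, we have $\ovl u\neq0$, so $u$ is a unit.

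By $(ii)$, every element of $\mg K$ is the product of an element of $M$ and a unit with residue in $\ell(\ovl z)$. Together with $(i)$, this yields the last claim.
\end{proof}

Now assume that $v(2)=0$. Let $f\in E[X]$ be a non-square of degree at most $3$, and let $Y=\sqrt f$ and $F=K[Y]$. By a \emph{chart} for $f$ we mean a triple $(e,c,d)\in E\times\mg E\times\mg E$ such that the polynomial
$$g(T)=d^{-2}f(e+cT)$$
lies in $\mc O_v[T]$ and $\ovl g$ is square-free of degree $2$ or $3$. We call $\deg\ovl g$ the \emph{degree} of the chart.

Given a chart, let $w$ be an extension to $F$ of the Gauss extension with respect to $T=(X-e)/c$. Then $Y/d$ is a unit whose residue is a square root of $\ovl g(\ovl T)$, and so does not lie in $Kw=Ev(\ovl T)$. By Lemma~\ref{quad}, $w$ is unique and
\begin{equation}\label{residue}
wF=vE,\qquad Fw=Ev(\ovl T)\Big[\sqrt{\ovl g(\ovl T)}\Big].
\end{equation}
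We call $w$ the \emph{valuation of the chart}. It depends only on $e$ and $v(c)$. If $e'\in E$ satisfies $v(e'-e)\geq v(c)$, then $(e',c,d)$ is a chart of the same degree and with the same valuation, since $T$ is only translated by an element of $\mc O_v$.

\begin{thm}\label{key}
Every $w\in\Omega_v^\ast(F)$ is the valuation of a chart for $f$.
\end{thm}

\begin{proof}
Since $Fw/Kw$ is finite, $w|_K$ is residually transcendental. Take $\ell$, $M$, $z$ and $s$ as in Proposition~\ref{normal}, and write $f=\mu u$ and $\ovl u=P(\ovl z)$ as in $(ii)$. As $Kw=\ell(\ovl z)$ is ruled over $Ev$, we have $Fw\neq Kw$, so Lemma~\ref{quad} applies to $F/K$. In particular $wF=wK=w(M)$, and we can choose $\nu\in M$ such that $\nu Y$ is a unit. Then $(\nu Y)^2=(\nu^2\mu)u$ with $\nu^2\mu\in M\cap\mg{\mc O}_w$. By $(i)$ and Lemma~\ref{quad},
$$Fw=\ell(\ovl z)\Big[\sqrt{\lambda\ovl z^{\,r}P(\ovl z)}\Big]\quad\text{for some }\lambda\in\mg\ell\text{ and }r\in\zz.$$
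As $Fw/Ev$ is not ruled, Lemma~\ref{linear} gives $\deg P\geq 2$. Hence
$$2s\leq s\cdot\deg P\leq\deg f\leq 3,$$
so $s=1$. By $(iii)$, $w|_K$ is the Gauss extension with respect to some $T=(X-e)/c$.

It follows that $wF=vE$. Choose $d\in\mg E$ with $v(d)=w(Y)$. Then $g=d^{-2}f(e+cT)$ has value $0$, so $g\in\mc O_v[T]$ and $\ovl g\neq 0$. Lemma~\ref{quad}, applied to $Y/d$, gives \eqref{residue}. By Lemma~\ref{linear}, $\ovl g$ is not a square times a polynomial of degree at most $1$. Since $\deg\ovl g\leq 3$, this means that $\ovl g$ is square-free of degree $2$ or $3$.
\end{proof}

\section{Non-ruled valuations in the elliptic case}

For the rest of the note we assume that $v(6)=0$. We fix $a,b\in E$ with $\Delta=4a^3+27b^2\neq0$ and set
$$f=X^3+aX+b,\qquad F=K[\sqrt f],\qquad\gamma=\min\{v(a^3),v(b^2)\}.$$
Note that $v(\Delta)\geq\gamma$. We now determine the charts for $f$. The polynomial of a chart $(e,c,d)$ is
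\begin{equation}\label{taylor}
g=d^{-2}\big(c^3T^3+3ec^2T^2+f'(e)\,cT+f(e)\big).
\end{equation}
Its residue $\ovl g$ is separable, because it is square-free of degree at most $3$ and $v(6)=0$.

\begin{prop}\label{deg3}
A chart of degree $3$ exists if and only if $v(\Delta)=\gamma\in 12vE$. All such charts have the same valuation $w$, and $Fw/Ev$ is elliptic.
\end{prop}

\begin{proof}
Let $(e,c,d)$ be a chart of degree $3$. The first two coefficients in \eqref{taylor} give $v(d^2)=v(c^3)$ and $v(e)\geq v(c)$. We may therefore assume that $e=0$. Then $g$ is a unit multiple of $T^3+ac^{-2}T+bc^{-3}$. Hence $\gamma\geq 6v(c)$, and $\Delta c^{-6}$ is a unit because $\ovl g$ is separable. As $v(\Delta)\geq\gamma$, we obtain
$$v(\Delta)=\gamma=6v(c)=12v(d/c).$$
This determines $v(c)$, and hence $w$. By \eqref{residue}, $Fw/Ev$ is elliptic.

Conversely, if $v(\Delta)=\gamma=12v(t)$ with $t\in\mg E$, then $(0,t^2,t^3)$ is a chart of degree $3$.
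\end{proof}

\begin{prop}\label{deg2}
A chart of degree $2$ exists if and only if $v(\Delta)>\gamma$ and $v(ab),v(\Delta)\in 2vE$. All such charts have the same valuation $w$, and $Fw/Ev$ is the function field of the smooth conic
$$\mc C:\ Y^2=\ovl{u_1}\,(T^2+\ovl{u_2}),\qquad\text{where } u_1\in-2ab\sq E\cap\mg{\mc O}_v,\quad u_2\in\Delta\sq E\cap\mg{\mc O}_v.$$
\end{prop}

The isomorphism class of $\mc C$ does not depend on the choice of $u_1$ and $u_2$, since these are unique up to squares of units.

\begin{proof}
If $a\neq0$, we put $e_0=-3b/(2a)$ and $\delta=\Delta/(4a^2)$. Then $f'(e_0)=\delta$ and $f(e_0)=e_0\delta/3$. So if $ab\neq 0$, then \eqref{taylor} reads as follows for $e=e_0$:
\begin{equation}\label{node}
g=\frac{3e_0c^2}{d^2}\Big(\frac{c}{3e_0}\,T^3+T^2+\frac{\delta}{3e_0c}\,T+\frac{\delta}{9c^2}\Big).
\end{equation}

Let $(e,c,d)$ be a chart of degree $2$. The four coefficients in \eqref{taylor} give
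$$v(d^2)=v(ec^2),\qquad v(c)>v(e),\qquad v(f'(e))\geq v(ec),\qquad v(f(e))\geq v(ec^2).$$
Since $f'(e)=3e^2+a$, it follows that $v(a)=v(e^2)$, and in particular $a\neq 0$. The element
$$2a(e-e_0)=3f(e)-ef'(e)$$
has value at least $v(e^2c)=v(ac)$, so $v(e-e_0)\geq v(c)$. We may therefore assume that $e=e_0$; in particular $b\neq0$.

The constant term in \eqref{node} now gives $v(\delta)\geq v(c^2)$. As $v(c)>v(e_0)$, the linear term reduces to $0$. Since $\ovl g$ is square-free, the constant term must be a unit, that is, $v(\delta)=v(c^2)$. This determines $v(c)$, and hence $w$. Moreover,
$$v(\Delta)=v(a^2c^2)>v(a^2e_0^2)=v(a^3)\geq\gamma,$$
and $\ovl g=\ovl{u_1}(T^2+\ovl{u_2})$ for the units
$$u_1=\frac{3e_0c^2}{d^2}=-2ab\Big(\frac{3c}{2ad}\Big)^2,\qquad u_2=\frac{\delta}{9c^2}=\frac{\Delta}{(6ac)^2}.$$
Thus $v(ab),v(\Delta)\in2vE$, and \eqref{residue} gives the residue field.

Conversely, assume that $v(\Delta)>\gamma$ and $v(ab),v(\Delta)\in2vE$. Then $ab\neq0$ and $v(a^3)=v(b^2)$, so $v(e_0^2)=v(a)<v(\delta)$. As $v(\delta),v(e_0)\in 2vE$, we can choose $c,d\in\mg E$ with $v(c^2)=v(\delta)$ and $v(d^2)=v(e_0c^2)$. Then $v(c)>v(e_0)$, and \eqref{node} shows that $(e_0,c,d)$ is a chart of degree $2$.
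\end{proof}

\section{Reduction types and the main theorem}

It remains to express the conditions on $\Delta$ and $\gamma$ in terms of $F/E$.

\begin{prop}\label{types}
With respect to $v$, the function field $F/E$ is of good reduction if and only if $v(\Delta)=\gamma\in12vE$, and it is of potential good reduction if and only if $v(\Delta)=\gamma$.
\end{prop}

\begin{proof}
If $v(\Delta)=\gamma=12v(t)$ with $t\in\mg E$, then the coefficients $at^{-4}$ and $bt^{-6}$ exhibit good reduction. Conversely, assume good reduction. Proposition~\ref{deg3}, applied to a presentation that exhibits it, yields $w\in\Omega_v^\ast(F)$ with $Fw/Ev$ of genus $1$. By Theorem~\ref{key}, $w$ is the valuation of a chart for our fixed $f$. This chart has degree $3$, since a chart of degree $2$ gives genus $0$. So $v(\Delta)=\gamma\in12vE$ by Proposition~\ref{deg3}.

The second claim follows by applying the first over finite extensions of $E$. Indeed, the equality $v(\Delta)=\gamma$ is not affected by such an extension, and $v(\Delta)$ becomes divisible by $12$ when a $12$th root of $\Delta$ is adjoined.
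\end{proof}

\begin{thm}\label{main}
The set $\Omega_v^\ast(F)$ has at most one element $w$. This element is unramified, that is, $wF=vE$ and $Fw/Ev$ is separable. More precisely:
\begin{enumerate}[$(a)$]
\item If $F/E$ is of good reduction, then $w$ exists and $Fw/Ev$ is elliptic.
\item If $F/E$ is of potential good reduction but not of good reduction, then $w$ does not exist.
\item If $F/E$ is not of potential good reduction, then $w$ exists if and only if $v(ab),v(\Delta)\in2vE$ and the conic $\mc C$ of Proposition~\ref{deg2} has no $Ev$-rational point. In this case $Fw/Ev$ is the function field of $\mc C$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{key}, $\Omega_v^\ast(F)$ consists of those valuations of charts whose residue field is not ruled. They are unramified by \eqref{residue}. By Proposition~\ref{types}, the three cases are those where $v(\Delta)=\gamma\in12vE$, where $v(\Delta)=\gamma\notin12vE$, and where $v(\Delta)>\gamma$.

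We apply Propositions~\ref{deg3} and~\ref{deg2}. In case $(a)$, charts exist and all have degree $3$. They define a single valuation, whose residue field is elliptic and hence not ruled. In case $(b)$, there is no chart. In case $(c)$, all charts have degree $2$, and they exist exactly when $v(ab),v(\Delta)\in2vE$. They then define a single valuation, whose residue field is the function field of $\mc C$. This is non-ruled if and only if $\mc C$ has no $Ev$-rational point.
\end{proof}

We close by applying the criterion in $(c)$ to the curve of \cite[Example 6.3]{BGM}.

\begin{ex}
Let $v$ be the $t$-adic valuation on $E=\rr(\!(t)\!)$, and let
$$a=\frac{3t^2-1}{3t^4},\qquad b=-\frac{2(9t^2+1)}{27t^6}.$$
Then $\Delta=4t^{-10}(t^2+1)^2$, so $v(\Delta)=-10>-12=\gamma$. Both $\Delta$ and $2ab$ are squares in $E$. Hence $\mc C$ is the conic $Y^2=-(T^2+1)$ over $\rr$, and $|\Omega_v^\ast(F)|=1$.

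In general, our conic $\mc C$ is the one computed in the proof of \cite[Proposition 6.5]{BGM}. In the statements of \cite[Propositions 6.5 and 6.6]{BGM} it is rewritten as $Y^2=\ovl{u_1}T^2+\ovl{u_2}$, which would have a rational point in this example. The last sign there should be a minus. This has no effect on the main theorem of that article.
\end{ex}

\end{document}
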